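\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\iprod}[1]{\left\langle #1 \right\rangle}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\simp}{\Delta^{(n)}}
\newcommand{\Diri}{\mathrm{Dirichlet}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{asmp}{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title[Short term arbitrage in high dimensions]{A short proof of asymptotic short term relative arbitrage in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Can a large equity market be beaten by a large factor in a short time, with almost no downside? Pal showed that it can, provided the market weights are volatile and stay near a Pareto vector with slope between $-1$ and $-1/2$. We give a short proof. The portfolio is generated by a quadratic polynomial, and the required concentration of the Dirichlet distribution comes from one integration by parts. The argument works in each fixed dimension and around any point of the simplex. It needs no regular variation, treats the subcritical and critical cases together, and gives smaller error probabilities. We also show by an example that two details of the original statement must be amended: short positions have to be allowed, and a logarithmic exponent at slope $-1$ should be $5/2$ rather than $3/2$.
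\end{abstract}

\maketitle

\section{Introduction}

We begin with the standard framework of stochastic portfolio theory \cite{F02}. For each $n\ge 2$, a \textit{market} of $n$ stocks is a continuous semimartingale $\mu=\mu^{(n)}$ in the open simplex
\[
\simp:=\Big\{x\in\rr^n:\ x_i>0\text{ for all $i$},\ \sum_{i=1}^n x_i=1\Big\}.
\]
Its coordinates are the shares of the stocks in the total capitalization. A \textit{portfolio} is a predictable process $\pi=\pi^{(n)}$ in $\rr^n$ whose coordinates sum to one and for which the integral below exists. It is \textit{long-only} if its coordinates are nonnegative. Its value relative to the market is
\begin{equation}\label{eq:value}
V_n(t)=\mathcal{E}\Big(\int_0^\cdot\sum_{i=1}^n\frac{\pi_i}{\mu_i}\,d\mu_i\Big)_t,
\qquad \mathcal{E}(L):=\exp\left(L-\iprod{L}/2\right).
\end{equation}
The following notion is due to Pal \cite{Pal}.

\begin{defn}
A sequence of portfolios is an \textit{asymptotic short term relative arbitrage} (ASTRA) if there are $q>0$, $T_n\to0$ and $M_n\to\infty$ such that $V_n\ge q$ on $[0,T_n]$ almost surely for each $n$, and $\P(V_n(T_n)\ge M_n)\to1$.
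\end{defn}

Given points $\nu=\nu^{(n)}\in\simp$, and writing $\norm{\cdot}$ for the Euclidean norm, set
\[
R_n:=\norm{\nu}^2,\qquad Y(t):=\sqrt n\norm{\mu(t)-\nu},\qquad Q(t):=\sum_{i=1}^n\iprod{\mu_i}(t).
\]
We keep the hypotheses of \cite{Pal} unchanged.

\begin{asmp}\label{asmp:main}
There are times $\delta_n>0$, with $\delta_n\to0$ and $\delta_n\sqrt{\log n}\to\infty$, for which the following are true.
\begin{enumerate}[(i)]
\item (\textbf{Initial law}) $Y(0)$ has the law of $\sqrt n\norm{X-\nu}$, where $X\sim\Diri(n\nu)$.
\item (\textbf{Slow escape}) Whenever $1<b_1<b_2<\pi/2$,
\[
q_n(b_1,b_2):=\P\Big(\sup_{0\le t\le\delta_n}Y(t)>b_2\ \Big|\ Y(0)\le b_1\Big)\longrightarrow0.
\]
\item (\textbf{Volatility}) For some $\varrho>0$ and every $n$, almost surely,
\[
Q(t)\ge\varrho\int_0^t\norm{\mu(s)}^2ds,\qquad 0\le t\le\delta_n.
\]
\end{enumerate}
\end{asmp}

The main theorem concerns the Pareto vectors
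\begin{equation}\label{eq:pareto}
\nu_i=\frac{i^{-\alpha}}{H_n},\qquad H_n=\sum_{j=1}^nj^{-\alpha},\qquad \alpha\in[1/2,1].
\end{equation}
A version for arbitrary $\nu$ is Theorem \ref{thm:general} below.

\begin{thm}\label{thm:main}
Let $\nu$ be given by \eqref{eq:pareto}, let $\epsilon\in(0,1)$, and put $g_n:=nR_n(\log n)^{-1/2}$. There are explicit portfolios, depending only on $\epsilon$ and $\nu$, such that under Assumption \ref{asmp:main} the following hold for every choice of $1<b_1<b_2<\pi/2$.
\begin{enumerate}[(i)]
\item For each $n$, almost surely, $V_n(t)\ge1-\epsilon$ for all $t\ge0$.
\item In the subcritical case $\alpha<1$, there is a $c>0$ with
\[
\P\left(V_n(\delta_n)\ge e^{g_n}\right)\ge1-q_n(b_1,b_2)-O\big(\exp(-c\,n^{(1-\alpha)/2})\big).
\]
\item In the critical case $\alpha=1$, we have $g_n=\Theta\left(n(\log n)^{-5/2}\right)$ and
\[
\P\left(V_n(\delta_n)\ge e^{g_n}\right)\ge1-q_n(b_1,b_2)-O(R_n).
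\]
\end{enumerate}
In both cases $g_n\to\infty$, so the portfolios form an ASTRA.
\end{thm}

This is \cite[Theorem 1]{Pal}, with $(1-\alpha)/2$ in place of $(1-\alpha)/4$ in (ii), and with two amendments.
\begin{enumerate}[(a)]
\item Portfolios are defined to be long-only in \cite{Pal}, but those constructed there sell short (Remark \ref{rmk:short}). Ours do too.
\item The growth in (iii) is printed there as $n(\log n)^{-3/2}$. The general theorem in \cite[Section 5]{Pal}, from which it is deduced, gives $nR_n(\log n)^{-1/2}$. This has order $n(\log n)^{-5/2}$, as above.
\end{enumerate}
Neither amendment can be avoided. Section \ref{sec:example} exhibits markets satisfying Assumption \ref{asmp:main} in which the long-only statement is false for every $\alpha\in[1/2,1]$, and in which the exponent $3/2$ is false even with short sales.

Here is the idea of the proof. On the ball of radius $2/\sqrt n$ about $\nu$, the polynomial $1-\epsilon n\norm{x-\nu}^2/4$ stays between $1-\epsilon$ and $1$, while its second derivative has order $n$. The portfolio it generates therefore risks at most $\epsilon$, and its log-value grows like $nQ(t)$ while the market is in the ball. What remains is to see that the market starts well inside the ball. For this we show that the $L^{2k+2}$ norm of $Y(0)$ is at most $1+2k\sqrt{R_n}$, for every integer $k\ge 0$.

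\subsection{Discussion and comparison with previous work}
The plan of trading a very concave function on a ball of radius of order $n^{-1/2}$, and returning to the market portfolio on exit, is Pal's. His generating function is a cosine, which is extremal for the $(K,N)$ convexity of Erbar, Kuwada and Sturm \cite{EKS}. Extremality plays no role in the theorem, so we use a quadratic. Generating functions and the formula for their value are due to Fernholz \cite{F02}. The function $1-\norm{x}^2$, whose drift is exactly $Q$, is used by Fernholz, Karatzas and Ruf \cite{FKR} and by Larsson and Ruf \cite{LR} to study short horizons in fixed dimension. Ours is a recentered and rescaled copy of it.

The main simplification is in the concentration estimate, which takes up most of the proof in \cite{Pal}. There the Dirichlet vector is written in terms of gamma variables, and these are split into two groups at an index found by regular variation. The first group is handled by Poincar\'e and modified log-Sobolev inequalities, and the second by truncation and Talagrand's inequality. The critical case needs a further argument, based on the Zygmund class and super-slow variation. Proposition \ref{prop:dir} replaces all of this, and it uses only the Dirichlet moments and the inequalities of H\"older and Markov.

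The identity \eqref{eq:ibp} behind that proposition is known. It is the first order form of the Stein identity for the Wright--Fisher generator; see Gan, R\"ollin and Ross \cite[Lemma 3.1]{GRR}. Bounding moments by inserting powers into a Stein identity is also an established device \cite{Ch,LNP}, and Skorski \cite{Sk} obtains tail bounds for the beta distribution from a recursion for central moments. Our contribution is to notice that, for the Euclidean norm of a Dirichlet vector, the moment inequality closes in one step and has the leading constant $1$ that the theorem calls for.

All our references to \cite{Pal} are to the arXiv text of March 2016. We have not compared it with the later journal version, and (a) and (b) are not claims about that version.

\subsection{Outline}
Section \ref{sec:prelim} fixes notation. The portfolio is defined in Section \ref{sec:quad}, and the Dirichlet estimate is proved in Section \ref{sec:dir}. Section \ref{sec:astra} puts the two together and derives both Theorem \ref{thm:main} and Pal's extension to regularly varying sequences. Section \ref{sec:example}, which the proof does not use, justifies the two amendments.

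\section{Preliminaries}\label{sec:prelim}

The symbols $O$, $\Omega$ and $\Theta$ denote upper, lower and two-sided bounds up to positive constants. These constants may depend on anything except $n$ and the sample point. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\norm{x}\ge1/\sqrt n\qquad\text{for all }x\in\simp.
\end{equation}
For the Pareto vectors \eqref{eq:pareto} we have $H_n\ge n^{1-\alpha}$, and comparing sums with integrals gives
\begin{equation}\label{eq:rn}
nR_n=\begin{cases}
\Theta(\log n),&\alpha=1/2,\\
\Theta(n^{2\alpha-1}),&1/2<\alpha<1,\\
\Theta\left(n(\log n)^{-2}\right),&\alpha=1.
\end{cases}
\end{equation}
In particular $nR_n=\Omega(\log n)$ in all three cases.

\section{A quadratic generating function}\label{sec:quad}

Fix $n\ge2$, $\nu\in\simp$ and $\epsilon\in(0,1)$. Let
\[
\kappa:=\epsilon n/4,\qquad \Phi(x):=1-\kappa\norm{x-\nu}^2,\qquad B:=\{x\in\simp:\sqrt n\norm{x-\nu}\le2\}.
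\]
On $B$ we have $1-\epsilon\le\Phi\le1$, so we may define $v:=\nabla\Phi/\Phi$ and
\begin{equation}\label{eq:map}
\Pi_i(x):=x_i\left(1+v_i(x)-x\cdot v(x)\right),\qquad 1\le i\le n.
\end{equation}
These weights sum to one.

\begin{defn}
Let $\tau:=\inf\{t\ge0:Y(t)\ge2\}$. The \textit{quadratic portfolio} is $\pi(t)=\Pi(\mu(t))$ for $t<\tau$, and $\pi(t)=\mu(t)$ for $t\ge\tau$.
\end{defn}

It is bounded, and it is predictable because $\{t<\tau\}=\{\max_{s\le t}Y(s)<2\}$.

\begin{lemma}\label{lem:value}
In every market the quadratic portfolio satisfies, almost surely,
\[
V_n(t)\ge(1-\epsilon)\exp\left(\kappa\,Q(t\wedge\tau)\right),\qquad t\ge0.
\]
\end{lemma}

\begin{proof}
Since $\sum_id\mu_i=0$, the process $V_n$ is constant after $\tau$. So we may suppose that $\tau>0$ and $t\le\tau$, in which case $\mu$ stays in $B$ up to time $t$. By \eqref{eq:map}, the identity $\sum_id\mu_i=0$, and It\^o's formula,
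\[
\sum_{i=1}^n\frac{\pi_i}{\mu_i}\,d\mu_i=\frac{\nabla\Phi(\mu)\cdot d\mu}{\Phi(\mu)}=\frac{d\Phi(\mu)}{\Phi(\mu)}+\frac{\kappa\,dQ}{\Phi(\mu)}.
\]
Taking stochastic exponentials gives
\[
V_n(t)=\frac{\Phi(\mu(t))}{\Phi(\mu(0))}\exp\Big(\kappa\int_0^t\frac{dQ}{\Phi(\mu)}\Big).
\]
Now use $1-\epsilon\le\Phi\le1$.
\end{proof}

\section{The Dirichlet concentration}\label{sec:dir}

Let $X\sim\Diri(n\nu)$, so that $X$ has density proportional to $\prod_ix_i^{n\nu_i-1}$ on $\simp$. For a multi-index $m$ with $\abs m=\sum_jm_j$, Dirichlet's integral gives
\begin{equation}\label{eq:moments}
\E X^m=\frac{\Gamma(n)}{\Gamma(n+\abs m)}\prod_{j=1}^n\frac{\Gamma(n\nu_j+m_j)}{\Gamma(n\nu_j)}.
\end{equation}

\begin{prop}\label{prop:dir}
For all $n\ge2$, $\nu\in\simp$ and $b>1$,
\[
\P\left(\sqrt n\norm{X-\nu}>b\right)\le\exp\Big(-\frac{(b-1)^2}{4b\norm\nu}\Big).
\]
\end{prop}

\begin{proof}
Write $U=X-\nu$, $Y=\sqrt n\norm U$ and $r=\norm\nu$. For every polynomial $f$ and every $i$,
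\begin{equation}\label{eq:ibp}
n\,\E\left[U_if(X)\right]=\E\left[X_i\left(\partial_if(X)-X\cdot\nabla f(X)\right)\right].
\end{equation}
Indeed, for $f(x)=x^m$ this says $(n+\abs m)\,\E[X_iX^m]=(n\nu_i+m_i)\,\E X^m$, which is immediate from \eqref{eq:moments}.

Let $k\ge0$ be an integer. Apply \eqref{eq:ibp} to $f(x)=(x_i-\nu_i)\,n^k\norm{x-\nu}^{2k}$ and sum over $i$:
\[
\E Y^{2k+2}=\E\Big[\big(1-\norm X^2\big)Y^{2k}+2kn\,Y^{2k-2}\Big(\sum_{i=1}^nX_iU_i^2-(X\cdot U)^2\Big)\Big].
\]
Discard the two negative terms. By \eqref{eq:cs} we have $X_i\le\norm X\le r+Y/\sqrt n\le r(1+Y)$, and therefore
\[
\E Y^{2k+2}\le\E\left[Y^{2k}\left(1+2kr(1+Y)\right)\right].
\]
Let $M\in(0,\infty)$ be the $L^{2k+2}$ norm of $Y$. H\"older's inequality turns the last display into $M^2\le1+2kr(1+M)$. Subtracting $1$ and dividing by $1+M$, we get
\[
M\le1+2kr.
\]
Now take $k=\lfloor(b-1)/(4r)\rfloor$, so that $M\le(1+b)/2$ and $2k+2\ge(b-1)/(2r)$. By Markov's inequality,
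\[
\P(Y>b)\le\Big(\frac Mb\Big)^{2k+2}\le\Big(1-\frac{b-1}{2b}\Big)^{(b-1)/(2r)}\le\exp\Big(-\frac{(b-1)^2}{4br}\Big).\qedhere
\]
\end{proof}

\section{Construction of the ASTRA sequence}\label{sec:astra}

We use the quadratic portfolio in every dimension.

\begin{thm}\label{thm:general}
Let the points $\nu^{(n)}\in\simp$ be arbitrary, and let Assumption \ref{asmp:main} hold. For all $n\ge2$, $\epsilon\in(0,1)$ and $1<b_1<b_2<\pi/2$, the quadratic portfolio satisfies $\inf_{t\ge0}V_n(t)\ge1-\epsilon$ almost surely, and
\[
\P\left(V_n(\delta_n)\ge(1-\epsilon)\,e^{\epsilon\varrho\,nR_n\delta_n/36}\right)\ge1-q_n(b_1,b_2)-e^{-c/\sqrt{R_n}},
\]
where $c=(b_1-1)^2/(4b_1)$.
\end{thm}

\begin{proof}
The almost sure bound is contained in Lemma \ref{lem:value}. Since $b_2<2$, Assumption \ref{asmp:main}(i) and Proposition \ref{prop:dir} give
\[
\P(\tau\le\delta_n)\le q_n(b_1,b_2)+\P(Y(0)>b_1)\le q_n(b_1,b_2)+e^{-c/\sqrt{R_n}}.
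\]
For $x\in B$, \eqref{eq:cs} gives $\norm\nu\le\norm x+2/\sqrt n\le3\norm x$. Hence on $\{\tau>\delta_n\}$ Assumption \ref{asmp:main}(iii) yields $Q(\delta_n)\ge\varrho R_n\delta_n/9$. Insert this in Lemma \ref{lem:value}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) has just been proved. Since $nR_n=\Omega(\log n)$, we have $g_n\to\infty$. Since also $\delta_n\sqrt{\log n}\to\infty$, for all large $n$,
\[
\frac{\epsilon\varrho\,nR_n\delta_n}{36}+\log(1-\epsilon)=\frac{\epsilon\varrho\,\delta_n\sqrt{\log n}}{36}\,g_n+\log(1-\epsilon)\ge g_n.
\]
For these $n$, Theorem \ref{thm:general} shows that
\begin{equation}\label{eq:final}
\P\left(V_n(\delta_n)\ge e^{g_n}\right)\ge1-q_n(b_1,b_2)-e^{-c/\sqrt{R_n}}.
\end{equation}
Part (ii) follows from $R_n\le\max_i\nu_i\le1/H_n\le n^{\alpha-1}$. Part (iii) follows from $e^{-c/\sqrt{R_n}}\le2R_n/c^2$ and \eqref{eq:rn}. The finitely many remaining $n$ are absorbed by the $O$-terms.
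\end{proof}

\begin{rmk}[Regularly varying sequences]
The general theorem of \cite[Section 5]{Pal} follows in the same way. In that theorem $\nu=(a_1,\dots,a_n)/H_n$, where $a_i\in(0,1)$ and $H_n=a_1+\dots+a_n$ is regularly varying of index $\rho\in[0,1/2]$, and one of the hypotheses is $nR_n=\Omega(\log n)$. That hypothesis is all we used to reach \eqref{eq:final}. The last term of \eqref{eq:final} is always $O(R_n)$, which is the error claimed for $\rho=0$. If $\rho>0$, then $1/R_n\ge H_n=\Omega(n^{\rho/2})$, because a regularly varying sequence of positive index, here $H_nn^{-\rho/2}$, tends to infinity. So the last term is $O(\exp(-c'n^{\rho/4}))$ for some $c'>0$, again as claimed.
\end{rmk}

\begin{rmk}[Short positions]\label{rmk:short}
Pal's portfolio is \eqref{eq:map} with the generating function $\cos(c_0\sqrt n\norm{x-\nu})$, for a constant $c_0\in(0,1]$. Take $x$ on the segment from $\nu$ to the vertex $e_1$, with $\sqrt n\norm{x-\nu}=1$. Then
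\[
\Pi_1(x)/x_1=1-c_0\tan(c_0)\sqrt n\norm{e_1-x},
\]
which is negative for large $n$. See \cite{XC} for a general account, in discrete time, of how generating functions defined on part of the simplex lead to short sales.

For the quadratic portfolio, $\abs{v_i-x\cdot v}\le2\norm v\le2\epsilon\sqrt n/(1-\epsilon)$ on $B$. It is therefore long-only when $\epsilon\le1/(3\sqrt n)$. Theorem \ref{thm:general} allows the choice $\epsilon=1/(3\sqrt n)$, and the exponent becomes $\varrho\sqrt nR_n\delta_n/108$. By \eqref{eq:rn} this gives a long-only ASTRA when $\alpha>3/4$. We do not address whether one exists when $\alpha\le3/4$.
\end{rmk}

\section{A theoretical example}\label{sec:example}

The markets below oscillate quickly along a short segment. They show that the rate $nR_n\delta_n$ in Theorem \ref{thm:general} is essentially the best possible, and that long-only portfolios cannot reach it.

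\begin{prop}\label{prop:example}
Let $\nu$ be given by \eqref{eq:pareto}, let $\delta_n\to0$ with $\delta_n\sqrt{\log n}\to\infty$, and let $0<\eta_n\to0$. There are markets satisfying Assumption \ref{asmp:main}, and a constant $C$, such that
\begin{enumerate}[(i)]
\item $\P\left(\log V_n(\delta_n)\le C\,nR_n\delta_n/\eta_n^2\right)\to1$ for every sequence of portfolios;
\item $\P\left(\log V_n(\delta_n)\le C\sqrt{nR_n}\,\delta_n/\eta_n\right)\to1$ for every sequence of long-only portfolios.
\end{enumerate}
\end{prop}

\begin{proof}
For $x\in\simp$ define $u(x)\in\rr^n$ by $u_{2j-1}=-u_{2j}=\min(x_{2j-1},x_{2j})$ for $j\le n/2$, with $u_n=0$ if $n$ is odd. Let $X\sim\Diri(n\nu)$ be $\mathcal F_0$-measurable, and let $W$ be a Brownian motion in the filtration $(\mathcal F_t)$. Put
\[
u=u(X),\qquad\theta=\min\Big(\frac1\pi,\frac{\eta_n}{\sqrt n\norm u}\Big),\qquad\sigma=\frac{2\norm X}{\theta\norm u},\qquad T=\sigma^2\delta_n.
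\]
Let $\xi$ solve $d\xi=\sigma\,dW-\sigma^2\tan\xi\,dt$ with $\xi(0)=0$. This is Knight's taboo process \cite{Kn}, run at speed $\sigma^2$. It never leaves $(-\pi/2,\pi/2)$, since its scale function $\tan$ is unbounded at both ends. The market is
\[
\mu(t)=X+\theta\,\xi(t)\,u.
\]

We check Assumption \ref{asmp:main}. As $\sum_iu_i=0$ and $\abs{u_i}\le X_i$, we have $\mu\in\simp$ and $X_i/2\le\mu_i\le3X_i/2$. Condition (i) is clear. Condition (ii) holds because $\abs{Y(t)-Y(0)}\le\pi\eta_n/2$. Condition (iii) holds with $\varrho=1$ because $Q(t)=4\norm X^2t$.

By It\^o's formula, $D(t):=e^{-\sigma^2t/2}/\cos\xi(t)$ satisfies $dD=\sigma D\tan\xi\,dW$. So for any predictable $\xi$-integrable $h$, the product of $D$ and $\mathcal E(\int h\,d\xi)$ equals $\mathcal E(\int\sigma(h+\tan\xi)\,dW)$, which is a supermartingale. Since $D(\delta_n)\ge e^{-T/2}$,
\begin{equation}\label{eq:deflate}
\E\Big[\mathcal E\Big(\int h\,d\xi\Big)_{\delta_n}\ \Big|\ \mathcal F_0\Big]\le e^{T/2}.
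\end{equation}
By \eqref{eq:value}, any portfolio has $V_n=\mathcal E(\int h\,d\xi)$ with $h=\theta\sum_i\pi_iu_i/\mu_i$. Markov's inequality then gives
\begin{equation}\label{eq:all}
\P\left(\log V_n(\delta_n)>T\mid\mathcal F_0\right)\le e^{-T/2}.
\end{equation}
If the portfolio is long-only, then $\tilde h:=h/(2\theta)$ satisfies $\lvert\tilde h\rvert\le1$, so
\[
V_n(\delta_n)^{1/(2\theta)}\le\exp\Big(\int_0^{\delta_n}\tilde h\,d\xi\Big)\le e^{T/2}\,\mathcal E\Big(\int\tilde h\,d\xi\Big)_{\delta_n}.
\]
Applying \eqref{eq:deflate} to $\tilde h$, and then Markov's inequality, we obtain
\begin{equation}\label{eq:long}
\P\left(\log V_n(\delta_n)>4\theta T\mid\mathcal F_0\right)\le e^{-T}.
\end{equation}

It remains to estimate $\theta$ and $T$. We do so on the event $\{Y(0)\le2\}$, whose probability tends to one by Proposition \ref{prop:dir}. There $\norm{X-\nu}\le2/\sqrt n=o(\sqrt{R_n})$. The map $u(\cdot)$ is $\sqrt2$-Lipschitz. Since $\nu$ is decreasing and $\nu_1\le2\nu_2$, we have $\norm{u(\nu)}^2\ge\sum_{i\ge2}\nu_i^2\ge R_n/5$. Thus, for large $n$, both $\norm u$ and $\norm X$ are $\Theta(\sqrt{R_n})$, and
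\[
\theta=\Theta\big(\eta_n/\sqrt{nR_n}\big),\qquad T=\Theta\left(nR_n\delta_n/\eta_n^2\right)\longrightarrow\infty.
\]
Now (i) follows from \eqref{eq:all}, and (ii) from \eqref{eq:long}.
\end{proof}

Take $\eta_n=\sqrt{\delta_n}$. By (ii), with probability tending to one, long-only portfolios have
\[
\log V_n(\delta_n)\le C\sqrt{nR_n\delta_n}=o(g_n),
\]
where we used $nR_n=\Omega(\log n)$. This holds for every $\alpha\in[1/2,1]$, so amendment (a) is necessary. For $\alpha=1$, by (i), arbitrary portfolios have
\[
\log V_n(\delta_n)\le C\,nR_n=o\big(n(\log n)^{-3/2}\big)
\]
with probability tending to one, so amendment (b) is necessary. Finally, taking $\delta_n\sqrt{\log n}=1/\eta_n=\log\log n$ for large $n$ shows that the exponent $5/2$ in Theorem \ref{thm:main}(iii) cannot be replaced by any smaller number.

\end{document}
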